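# Optimal rates and untruncated local power for Sobolev homogeneity tests on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-de-Marcos and García-Portugués proved a null limit theorem, without a rate, for $c$-sample Sobolev rank tests on the circle. We determine the rate. For their kernels with infinitely many harmonics, the Kolmogorov error after an explicit centring is $O(1/N)$, uniformly over all monotone merging functions, and this order is exact. The result follows from a sharp bound for quadratic permutation statistics, which allows discontinuous and $N$-dependent kernels. We also solve their open problem on untruncated statistics under local alternatives.

## 1. Setting and known results

Take $c\ge2$ independent samples from continuous distributions on the circle, of sizes $n_1,\dots,n_c$. Put $N=\sum n_\ell$ and $p_\ell=n_\ell/N$, and assume $p_\ell\ge p_*>0$. Let $L_i$ be the label of the sample containing the observation of pooled rank $i$. Except in Theorem 3 we work under the null hypothesis, so $(L_i)$ is a uniformly random arrangement of the labels.

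For a real, even, 1-periodic kernel $\psi$, define
$$S_\ell=\frac1{n_\ell}\sum_{i,j:\,L_i=L_j=\ell}\psi\Big(\frac{i-j}N\Big),\qquad S=(S_1,\dots,S_c),\qquad T=\sum_\ell S_\ell .$$
The tests of [FG] use $m(S)$, where $m$ is a merging function such as the sum, the maximum or log-sum-exp. Their kernels are
$$\psi(x)=\sum_{k\ge1}b_k\cos 2\pi kx,\qquad \sum_k|b_k|<\infty. \tag{1}$$
Let $\zeta_k$ be independent $\mathcal N_c(0,I-\sqrt p\sqrt p^{\top})$ vectors, and put
$$\beta_k=\tfrac12b_{|k|}\ (k\neq0),\qquad S^\infty_\ell=\sum_{k\ne0}\beta_k\zeta_{k\ell}^2,\qquad \theta_N=\sum_{j\ge1}b_{jN},\qquad \tilde S_\ell=S_\ell-n_\ell\theta_N .$$
Let $\tilde T$ and $T^\infty$ be the corresponding sums over $\ell$. The law of $S^\infty$ uses the current proportions $p$. The law of $T^\infty$ does not depend on $p$.

**Results for these tests.** The main theorem of [FG] (Theorem 5.1) extends and corrects Beran [B]. It states that $m(S)$ has the limit law of $m(S^\infty)$ if $p$ converges, $m$ is Lipschitz and $b_k=O(k^{-1-\delta})$ for some $\delta>0$. Their Corollary 5.2 gives the same for $m(\tilde S)$ under (1). Neither gives a rate. Their Theorem 6.2 treats local shifts for statistics truncated to finitely many harmonics, and they leave the untruncated case open.

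**Related results.**

- For degenerate U-statistics of *independent* observations with at least nine nonzero eigenvalues, Bentkus and Götze [BG] proved the rate $1/N$. See also [GZ].
- For quadratic forms in independent variables, Götze and Tikhomirov [GT] gave bounds in terms of the largest normalized row norm, which is at least $N^{-1/2}$.
- For double-indexed permutation statistics, [ZBCL] and [LSX] give error bounds for *normal* approximation, and [SDH] gives non-normal limit theorems.

I know of no earlier $1/N$ Kolmogorov bound for the present rank statistics, even for Watson's two-sample test.

## 2. New results

Write $d_K$ for the Kolmogorov distance. Suprema over $m$ range over all coordinatewise nondecreasing Borel functions $\mathbb R^c\to\mathbb R$. No continuity is required.

**Theorem 1 (exact rate).** Assume (1), with $b_k=O(k^{-1-\delta})$ for some $\delta>0$ and infinitely many $b_k\ne0$. The following hold, with constants depending only on $\psi,c,p_*$.

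(a) We have
$$\sup_m d_K\big(m(\tilde S),m(S^\infty)\big)\le \frac CN,\qquad \sup_m d_K\big(m(S),m(S^\infty)\big)\le C\Big(\frac1N+N|\theta_N|\Big).$$

(b) If all $b_k\ge0$, both orders are exact. As $N\to\infty$,
$$d_K(\tilde T,T^\infty)\asymp \frac1N,\qquad d_K(T,T^\infty)\asymp\frac1N+N\theta_N .$$

This covers the Watson, Rothman, area, Anderson–Darling, softmax and Poisson kernels of [FG]. For their Anderson–Darling kernel,
$$b_k=\frac{2}{\pi^2k^2}\int_0^\pi\frac{1-\cos2kx}{x}\,dx=\frac{2\log k+O(1)}{\pi^2k^2},\qquad N\theta_N=\frac{\log N}{3N}+O\Big(\frac1N\Big).$$
Its error therefore has exact order $(\log N)/N$, and subtracting $(\log N)/(3N)$ from $T$ reduces it to $O(1/N)$.

### A bound for general kernels

Put $d=c-1$. Choose $v_1,\dots,v_c\in\mathbb R^d$ such that the matrix with rows $\sqrt{p_\ell}\,v_\ell$ has orthonormal columns orthogonal to $\sqrt p$. Let $X$ be the $N\times d$ matrix with rows $X_i=v_{L_i}$. Then
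$$\sum_iX_i=0,\qquad \sum_iX_iX_i^\top=NI,\qquad 1\{L_i=\ell\}=p_\ell(1+v_\ell\cdot X_i). \tag{2}$$
Let $G$ be an independent $N\times d$ matrix of independent standard normals.

Let $A$ be a real symmetric $N\times N$ matrix with
$$a_{ii}=0,\qquad \sum_ja_{ij}=0,\qquad \sum_{i,j}a_{ij}^2=1,\qquad \max_i\sum_ja_{ij}^2\le\Lambda/N. \tag{3}$$
This forces $N\ge4$. Order its eigenvalues so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$, and put
$$\alpha=\max_{i,j}|a_{ij}|\in[1/N,\sqrt{\Lambda/N}],\qquad W(z)=z^\top Az .$$
The map $W$ takes values in the space $\mathbb V$ of symmetric $d\times d$ matrices, of dimension $D=c(c-1)/2$. Matrices carry the Frobenius norm $|\cdot|$. An *upper set* is a Borel subset of $\mathbb V$ that is stable under adding positive semidefinite matrices. Fix
$$\nu=4D+16,\qquad K=8D+8,\qquad r=(2K+1)(\nu+1).$$

**Theorem 2.** Assume (3). Constants depend only on $c,p_*,\Lambda$, and in (b) also on $\kappa$.

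(a) For all $t\in\mathbb V$,
$$\big|Ee^{i\langle t,W(X)\rangle}-Ee^{i\langle t,W(G)\rangle}\big|\le C\alpha(1+|t|)^7 .$$

(b) Suppose that
$$\sum_{k>r}\lambda_k^2\ge\kappa>0. \tag{4}$$
Let $\mathcal U$ be an upper set, and let $R\ge0$ be such that $\{|x|<R\}$ lies in $\mathcal U$ or in its complement. Then
$$\big|P(W(X)\in\mathcal U)-P(W(G)\in\mathcal U)\big|\le \frac{C\alpha}{1+R^2}.$$

(c) The order $\alpha$ in (b) is optimal at every scale between $1/N$ and $N^{-1/2}$. Part (b) is false if (4) is omitted.

To apply this to an arbitrary kernel, possibly depending on $N$, put
$$\bar\psi=\frac1{N-1}\sum_{j=1}^{N-1}\psi(j/N),\qquad \sigma^2=\frac1N\sum_{j=1}^{N-1}(\psi(j/N)-\bar\psi)^2,\qquad a_{ij}=\frac{\psi((i-j)/N)-\bar\psi}{N\sigma}\,1\{i\ne j\}.$$
If $\sigma=0$, then $S$ is constant. Otherwise (3) holds with $\Lambda=1$, and (2) gives
$$S=ES+\mathcal L(\sigma W(X)),\qquad \mathcal L(x)_\ell=p_\ell\, v_\ell^\top xv_\ell,\qquad ES_\ell=\psi(0)+(n_\ell-1)\bar\psi. \tag{5}$$
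The map $\mathcal L$ is monotone. Hence, under (4) alone,
$$\sup_m d_K\Big(m(S),\ m\big(ES+\mathcal L(\sigma W(G))\big)\Big)\le C\,\frac{\max_{0<j<N}|\psi(j/N)-\bar\psi|}{N\sigma}.$$

Part (a) removes the summability assumption from the limit theorem itself.

**Corollary.** Let $\psi$ be any Riemann integrable kernel, put $\beta_k=\int_0^1\psi(x)\cos(2\pi kx)\,dx$, and let $p\to p^\circ$. Then $S-ES$ converges in law to $\big(\sum_{k\ne0}\beta_k(\zeta_{k\ell}^2-E\zeta_{k\ell}^2)\big)_\ell$, where the $\zeta_k$ use $p^\circ$.

### Local alternatives

For $k\ge1$ put $\phi_k(x)=\sqrt2\cos2\pi kx$ and $\phi_{-k}(x)=\sqrt2\sin2\pi kx$.

**Theorem 3.** Assume (1) and $p\to p^\circ$. Let $f$ be a density with distribution function $F$. Suppose sample $\ell$ has density $f_{\ell,N}$, where $\sqrt N(f_{\ell,N}-f)\to h_\ell$ in $L^1$. Put
$$\eta_{k\ell}=\sqrt{p_\ell^\circ}\int\phi_k(F)\Big(h_\ell-\sum_jp_j^\circ h_j\Big).$$
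Then $\tilde S$ converges in law to $\big(\sum_{k\ne0}\beta_k(\zeta_{k\ell}+\eta_{k\ell})^2\big)_\ell$, where the $\zeta_k$ use $p^\circ$. So does $S$ if $N\theta_N\to0$.

The shift model of [FG] is the case $h_\ell=\delta_\ell f'$. Applying a continuous $m$ settles their open problem. Contiguity is not assumed.

**Scope.** The number $r$ and the constants are not optimized. Kernels with few harmonics, such as Rayleigh's, are covered by Theorem 2(a), the Corollary and Theorem 3, but not by the sharp Kolmogorov bound.

**Sources of ideas.** We use Götze's symmetrization [G] and a permutation version of the multiplicative inequality of [BG]. Cancelling third-order terms by exchangeability follows Fang and Koike [FK]. Robust rank conditions like (4) appear in [KSSS].

## 3. Preliminaries

Let $\mathsf e_j$ be the $j$th elementary symmetric polynomial, applied to eigenvalues when its argument is a matrix. We use two elementary facts.

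**(E)** If nonnegative numbers still have sum at least $\kappa$ after any $j$ of them are deleted, then their $\mathsf e_j$ is at least $\kappa^j/j!$. To see this, sum over ordered tuples one index at a time.

**(S)** Divide independent signs, or independent standard normals, into $\nu+1$ groups. A polynomial $P$ of degree at most $\nu$ can be written as $\sum_{j=0}^\nu P_j$, where $P_j$ does not involve group $j$ and $\|P_j\|_2\le\|P\|_2$. Indeed, assign each term of the Walsh or Hermite expansion to the first group it misses.

**Lemma 1.** For fixed $q<\infty$ and $Z,Z'\in\{X,G\}$, we have $\|(AZ)_i\|_q\le C_qN^{-1/2}$ and $\|Z^\top AZ'\|_q\le C_q$.

*Proof.* For independent centred rows that are bounded or Gaussian, these are the standard moment inequalities for linear and off-diagonal quadratic forms.

The labels are i.i.d. labels with law $p$, conditioned on their counts. By Stirling's formula, this conditioning event has probability at least $N^{-d/2}/C$. Given any $\lfloor N/2\rfloor$ labels, it has probability at most $CN^{-d/2}$. So any $\lfloor N/2\rfloor$ rows of $X$ have bounded density with respect to i.i.d. rows.

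A linear or off-diagonal quadratic form is a bounded multiple of the average of its restrictions to sets of this size. Minkowski's inequality gives the bounds for $X$. For $X^\top AG$, condition on $X$ and use the first bound. ∎

Put $w(x)=(1+|x|^2)^{D+1}$. For a random element $V$ of $\mathbb V$ with all moments finite, put $\Phi_V(t)=E[w(V)e^{i\langle t,V\rangle}]$.

**Lemma 2 (smoothing).** For $\mathcal U,R$ as in Theorem 2(b) and $\tau\ge1$,
$$(1+R^2)\,|P(V\in\mathcal U)-P(V'\in\mathcal U)|\le C\int_{|t|\le\tau}\frac{|\Phi_V-\Phi_{V'}|}{1+|t|}\,dt+\frac C\tau\int|\Phi_{V'}|\,dt .$$

*Proof.* Let $\mathcal E$ be $\mathcal U$ or its complement, chosen disjoint from $\{|x|<R\}$. Put $h=1_{\mathcal E}h_0$, where
$$h_0(x)=(1+R^2)\big(1+\max(|x|,R)^2\big)^{-D-1}.$$
Then $wh=(1+R^2)1_{\mathcal E}$ and $h_0+|\nabla h_0|\le C(1+|x|^2)^{-D}$ almost everywhere.

Let $\omega(x,\rho)$ be the oscillation of $h$ on the open ball $B(x,\rho)$. If this ball meets both $\mathcal U$ and its complement, then $x+\rho I\in\mathcal U$ and $x-\rho I\notin\mathcal U$. On each line parallel to $I$, such $x$ fill length at most $2\rho\sqrt d$. Hence
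$$\int\omega(x,\rho)\,dx\le C\rho(1+\rho)^{2D}.$$
Comparing $h$ with its translate by $\pi t/|t|^2$ when $|t|\ge1$ gives $|\hat h(t)|\le C/(1+|t|)$.

Take a Schwartz probability density $k$ with $\hat k$ supported in the unit ball, and choose $a$ with $\int_{|y|<a}k\ge\frac12$. Put $k_\tau=\tau^Dk(\tau\,\cdot)$ and
$$\Omega(x)=\int\omega\big(x,(|y|+a)/\tau\big)k(y)\,dy .$$
Then $\|\Omega\|_1\le C/\tau$. Also $|h(x)-h*k_\tau(x)|\le\Omega(x-z)$ whenever $|z|<a/\tau$. So the functions $h^\pm=(h\pm2\Omega)*k_\tau$ satisfy $h^-\le h\le h^+$.

Their Fourier transforms vanish for $|t|>\tau$ and are bounded by $C/(1+|t|)$. By Fourier inversion, the first term in the lemma bounds $|E(wh^\pm)(V)-E(wh^\pm)(V')|$. Since $\|h^+-h^-\|_1\le C/\tau$, the second term bounds $E\big(w(h^+-h^-)\big)(V')$. ∎

**Lemma 3.** Assume (4). For any deterministic $y$ and any polynomial $P$ of degree at most $\nu$,
$$\big|E[P(G)e^{i\langle t,W(G+y)\rangle}]\big|\le C\|P\|_2(1+|t|)^{-K}.$$

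*Proof.* Rotate to an eigenbasis of $A$, and group the rows by their index modulo $\nu+1$. Apply (S), and integrate the term $P_j$ over group $j$ first.

For a standard normal $g$ and real $a,b$, we have $|Ee^{i(ag^2+bg)}|\le(1+4a^2)^{-1/4}$. So the integration gives a factor of modulus at most
$$\prod_{k\equiv j}(1+4\lambda_k^2\|t\|_{\rm op}^2)^{-1/4}.$$
After its $2K$ largest terms are deleted, each group retains $\sum\lambda_k^2\ge\kappa/(\nu+1)$. By (E), the product is at most $\min(1,C|t|^{-K})$. ∎

## 4. A multiplicative inequality for random arrangements

Assume (4) throughout this section. For $\tau>0$, put $s(\tau)=\min(\tau,1/(\alpha\tau))\le\sqrt N$. Let $\mathbf 1_x$ denote the $x$th basis vector of $\mathbb R^N$.

Draw $4M$ positions $x_e,x'_e,y_e,y'_e$ ($1\le e\le M$) uniformly without replacement, and form the $M\times M$ matrix
$$B_{ef}=(\mathbf 1_{x_e}-\mathbf 1_{x_e'})^\top A(\mathbf 1_{y_f}-\mathbf 1_{y_f'}).$$
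For independent vectors $\varepsilon,\varepsilon'$ of independent uniform signs, put
$$U_\tau(B)=\sup\big|E_{\varepsilon,\varepsilon'}\exp i\big(f_1(\varepsilon)+f_2(\varepsilon')+\gamma\,\varepsilon^\top B\varepsilon'\big)\big|^4 .$$
The supremum is over real functions $f_1,f_2$ and $\tau\le|\gamma|\le2\tau$.

**Lemma 4.** There is a constant $s_0$ such that, if $s=s(\tau)\ge s_0$, then $EU_\tau(B)\le Cs^{-r/4}$ for some $M=M(\tau)\le4Ns^{-1/2}$.

*Proof.* Note that $\tau\ge s$ and $\tau/N\le\tau\alpha\le1/s$. Take
$$M_0=\lceil Ns^{1/4}/\tau\rceil,\qquad M=\lceil s^{1/4}\rceil M_0 .$$
Then $M_0\ge s$ and $\tau M/N\le4s^{1/2}$.

*Step 1: reduction to a determinant.* Let $z$ be the difference of two independent sign vectors. Two applications of Cauchy–Schwarz bound the fourth power in $U_\tau$ by
$$E_z\prod_e\cos^2(\gamma(Bz)_e)\le E_ze^{-\gamma^2|Bz|^2}+P_z(|\gamma|\,\|Bz\|_\infty>1).$$
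With $g$ a standard Gaussian vector,
$$E_ze^{-\gamma^2|Bz|^2}=E_g\prod_f\cos^2\big(\sqrt2\gamma(B^\top g)_f\big)\le\det(I+4\gamma^2BB^\top)^{-1/2}+P_g(\sqrt2|\gamma|\,\|B^\top g\|_\infty>1).$$
Markov's and Khintchine's inequalities now give
$$U_\tau(B)\le\det(I+\tau^2BB^\top)^{-1/2}+C\tau^{2r}\Big(\sum_e|B_{e\cdot}|^{2r}+\sum_f|B_{\cdot f}|^{2r}\Big). \tag{6}$$

*Step 2: rows and columns.* Condition on one drawn position $x$. Any $j$ specified other positions are all drawn with probability at most $(CM/N)^j$. Expanding the power and using (3),
$$E\Big(\sum_{y\text{ drawn}}a_{xy}^2\Big)^r\le C\sum_{j=1}^r(M/N^2)^j\alpha^{2(r-j)} .$$
So the last term of (6) has expectation at most
$$C(\tau M/N)^2\big(\tau^2M/N^2+\tau^2\alpha^2\big)^{r-1}\le Cs^{1-(r-1)/2}\le Cs^{-r/4}.$$

*Step 3: one minor.* Reveal successively the $\lceil s^{1/4}\rceil$ diagonal blocks of $B$, each of size $M_0\times M_0$. Condition on the positions used by earlier blocks, and let $B_0$ be the next block. We claim that each $r\times r$ minor of $B_0$ has conditional second moment at least $N^{-2r}/C$.

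First let the $4r$ positions of the minor be i.i.d. uniform on $\{1,\dots,N\}$. For i.i.d. vectors $\xi_e$ with $E\xi_e\xi_e^\top=\Sigma$, and a fixed matrix $Y$ with columns $Y_1,\dots,Y_r$, expansion of the determinant gives
$$E\det(\xi_e^\top Y_f)^2=r!\det(Y^\top\Sigma Y).$$
Here $\Sigma$ is $2/N$ times the projection orthogonal to constants. Using the identity twice, with Cauchy–Binet and (E),
$$E\,{\det}^2=(r!)^2(2/N)^{2r}\,\mathsf e_r(A^2)\ge N^{-2r}/C. \tag{7}$$

Call a tuple *bad* if it repeats a position or uses one from an earlier block. The squared determinant is at most $C$ times a sum of boundedly many products $\prod_{j=1}^ra_{x_jy_j}^2$, each involving $2r$ different slots of the tuple. Each product has mean $N^{-2r}$.

Tilt the i.i.d. law by such a product. By (3), each slot then has point masses at most $\Lambda/N$, and any two slots are either independent or almost surely distinct. So bad tuples contribute at most $CN^{-2r}M/N\le CN^{-2r}s^{-1/2}$ to (7).

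Under the true conditional law, each good tuple has probability at least $N^{-4r}$. The claim follows for large $s_0$.

*Step 4: amplification.* Put $q=M_0/N$. Then $q\ge\alpha\ge1/N$. By Step 3 and Cauchy–Binet, $\mathsf e_r(B_0B_0^\top)$ has conditional mean at least $q^{2r}/C$.

Its conditional second moment is at most $E|B_0|^{4r}\le Cq^{4r}$. To check this, bound $|B_0|^2$ by $4\sum a_{xy}^2$ over the positions of the block, expand the $2r$th power, and sum one pair $(x,y)$ at a time. A pair with two, one or no new positions contributes a factor at most $Cq^2$, $Cq/N$ or $C\alpha^2$ respectively. Each is at most $Cq^2$.

By the Paley–Zygmund inequality, with conditional probability at least $1/C$,
$$\tau^{2r}\mathsf e_r(B_0B_0^\top)\ge(\tau q)^{2r}/C\ge s^{r/2}/C .$$
The left side is at most $\det(I+\tau^2BB^\top)$, again by Cauchy–Binet. Therefore
$$E\det(I+\tau^2BB^\top)^{-1/2}\le Cs^{-r/4}+(1-1/C)^{s^{1/4}}\le C's^{-r/4}.\qquad∎$$

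We now represent $X$ by independent signs. Take $N$ tokens, $n_\ell$ of them labelled $\ell$. Form $\nu+1$ groups of pairs of tokens, all pairs being disjoint. Each group contains
$$n_0=\Big\lfloor\frac{p_*N}{c(\nu+1)}\Big\rfloor$$
pairs of each *type* $\{\ell,\ell'\}$, $\ell\ne\ell'$.

Place the tokens by a uniform bijection $\Pi$. Then swap or keep each pair $e$ according to an independent sign $\varepsilon_e$. The resulting arrangement is uniform, and
$$X=X^0(\Pi)+\tfrac12\sum_e\varepsilon_e\,\xi_e\,\delta_e^\top .$$
Here $\xi_e=\mathbf 1_x-\mathbf 1_{x'}$ for the positions $x,x'$ that $\Pi$ assigns to pair $e$, and $\delta_e=v_\ell-v_{\ell'}$ for its type.

Fix $\Pi$, a group $j$, the signs outside that group, and a matrix $y$. Let $\varphi_j(t)$ be the average of $e^{i\langle t,W(X+y)\rangle}$ over the signs in group $j$.

**Lemma 5.** There is $\Xi=\Xi(\Pi)\ge1$ with $E\Xi^4\le C$ such that, for all these choices and all $t\ne t'$,
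$$|\varphi_j(t)\varphi_j(t')|\le\Xi\,\big(|t-t'|^{-1}+\alpha|t-t'|\big)^K. \tag{8}$$

*Proof.* Put $\gamma_{\ell\ell'}=\frac12(v_\ell-v_{\ell'})^\top(t-t')(v_\ell-v_{\ell'})$. By (2),
$$t-t'=-\sum_{\ell,\ell'}p_\ell p_{\ell'}\gamma_{\ell\ell'}v_\ell v_{\ell'}^\top .$$
So some type has $|\gamma_{\ell\ell'}|\asymp|t-t'|$. Take $\tau\in2^{\mathbb Z}$ with $\tau\le|\gamma_{\ell\ell'}|<2\tau$. Then $1/s(\tau)\asymp|t-t'|^{-1}+\alpha|t-t'|$. If $s(\tau)<s_0$, then (8) holds with a constant in place of $\Xi$.

Otherwise, write $\varphi_j(t)\overline{\varphi_j(t')}$ using two independent copies $\varepsilon,\varepsilon'$ of the signs in group $j$. Let $J=\{e:\varepsilon_e=\varepsilon'_e\}$. Given $J$ and the signs off $J$, the common signs on $J$ are independent and uniform, and the phase is
$$\tfrac14\sum_{e,f\in J}\varepsilon_e\varepsilon_f\,(\xi_e^\top A\xi_f)\,\delta_e^\top(t-t')\delta_f+\text{an affine function of }(\varepsilon_e)_{e\in J}.$$

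Enlarge $s_0$ so that $2M(\tau)\le n_0/4$. Except with probability $e^{-n_0/8}$, the set $J$ contains at least $2M$ pairs of the chosen type. Split the first $2M$ into two halves and condition on all other signs. What remains is an average of the kind defining $U_\tau(B)$. Since $J$ is independent of $\Pi$, the matrix $B$ has the law in Lemma 4.

By Jensen's inequality, $|\varphi_j(t)\varphi_j(t')|^4\le V$, where $V$ depends only on $\Pi$, $j$, the type and $\tau$, and
$$EV\le Cs(\tau)^{-r/4}+e^{-n_0/8}\le C's(\tau)^{-r/4}.$$
Set $\Xi^4=C\big(1+\sum s(\tau)^{4K}V\big)$, summing over groups, types and dyadic $\tau$ with $s(\tau)\ge s_0$. Its expectation is bounded because $r/4\ge4K+1$. ∎

**Lemma 6.** Put $Z_u=\sqrt u\,X+\sqrt{1-u}\,G$ for $0\le u\le1$. For deterministic $y$, a polynomial $P(X,G)$ of degree at most $\nu$, and $|t|\le\alpha^{-1/2}$,
$$\big|E[Pe^{i\langle t,W(Z_u+y)\rangle}]\big|\le C\|P\|_2(1+|t|)^{-K}. \tag{9}$$
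Moreover,
$$\int_{\alpha^{-1/2}\le|t|\le\alpha^{-1}}\frac{|\Phi_{W(X)}(t)|}{|t|}\,dt\le C\alpha. \tag{10}$$

*Proof.* For $u\le\frac12$, condition on $X$ and use Lemma 3. For $u>\frac12$, condition on $(\Pi,G)$ and apply (S) to the signs. The left side of (9) is then at most $\sum_jE[|P_j|\,|\varphi_j(ut)|]$, with a suitable shift in the definition of $\varphi_j$. Taking $t'=0$ in (8) gives $|\varphi_j(ut)|\le C\,\Xi\,(1+|t|)^{-K}$. Cauchy–Schwarz proves (9).

For (10), apply the same splitting to $P=w(W(X))$. The $P_j$ do not depend on $t$. So it suffices to show that $\varphi=|\varphi_j|/\Xi\le1$ satisfies $\int\varphi(t)|t|^{-1}dt\le C\alpha$ over the annulus.

Let $0<a<1$ and $\eta=a^{2/K}/2$. By (8), any two points where $\varphi>a$ are at distance less than $1/\eta$ or greater than $\eta/\alpha$. Cover $\{|t|\le1/\alpha\}$ by $C\eta^{-D}$ sets of diameter $\eta/\alpha$. Within each set, $\{\varphi>a\}$ has diameter at most $1/\eta$. Thus
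$$\operatorname{vol}\{|t|\le1/\alpha:\varphi(t)>a\}\le Ca^{-4D/K}.$$
Since $K>8D$, this gives $\int_{|t|\le1/\alpha}\varphi^{1/2}\le C$. On the annulus, (8) with $t'=0$ gives $\varphi(t)^{1/2}\le C\alpha|t|$. Multiplying the two bounds proves (10). ∎

## 5. Low frequencies

We treat two cases together.

- **Case A:** $F(z)=e^{i\langle t,W(z)\rangle}$ and $\mathcal M=(1+|t|)^7$.
- **Case B:** (4) holds, $|t|\le\alpha^{-1/2}$, $F(z)=w(W(z))e^{i\langle t,W(z)\rangle}$ and $\mathcal M=(1+|t|)^{7-K}$.

**Lemma 7.** In both cases, $|EF(X)-EF(G)|\le C\alpha\mathcal M$.

*Proof.* The function $F$ is even. It is also *translation invariant*, meaning that adding the same vector to every row leaves it unchanged.

*Step 1: a derivative estimate.* For a set $\mathcal I$ of at most three indices, put
$$\rho_{\mathcal I}^2=N^{-1}+\max_{i,j\in\mathcal I}|a_{ij}|.$$
Let $\partial$ be a product of $k$ partial derivatives in rows from $\mathcal I$ and $k'\le2$ derivatives in directions $XQ$, where $k+k'\le7$. Each $Q$ is a bounded deterministic $d\times d$ matrix, and directions are held fixed when differentiating. Let a scalar $\chi$ and a matrix $y$ be bounded functions of $(L_i)_{i\in\mathcal I}$, with $y$ supported on the rows in $\mathcal I$. Then
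$$|E[\chi\,\partial F(Z_u+y)]|\le C\mathcal M\rho_{\mathcal I}^k. \tag{11}$$

To prove this, split according to the labels in $\mathcal I$. This makes $\chi$ and $y$ deterministic, and by (2) it introduces a bounded polynomial factor of degree at most 3.

The chain rule then gives $e^{i\langle t,W(Z_u+y)\rangle}$ times a polynomial of degree at most $(4D+4)+9+3=\nu$. By Lemma 1, the factors that occur have the following sizes in every fixed $L^q$:

- $W$ and its derivatives in directions $XQ$ alone are $O(1)$;
- derivatives of $W$ involving exactly one row direction are $O(N^{-1/2})$;
- second derivatives of $W$ in rows $i,j$ are $O(|a_{ij}|)$.

By Hölder's inequality, the polynomial has $L^2$ norm at most $C(1+|t|)^7\rho_{\mathcal I}^k$. This gives (11) directly in Case A, and through (9) in Case B.

Since $\sum a_{ij}^2=1$ and $\rho_{\mathcal I}^2\le2\alpha\le2$, we also have
$$\rho_{\{i\}}=N^{-1/2},\qquad\frac1N\sum_{i,j}\rho_{\{i,j\}}^4\le\frac CN,\qquad\frac1N\sum_{i,j,k}\big(\rho_{\{i,j,k\}}^6+\rho_{\{i,j,k\}}^7\big)\le C\alpha. \tag{12}$$

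*Step 2: an interpolation formula.* Put $\Delta_{ij}=(\mathbf 1_i-\mathbf 1_j)(X_i-X_j)^\top$ and $Z^\theta_{ij}=Z_u-\theta\sqrt u\,\Delta_{ij}$. Exchanging labels $i$ and $j$ preserves the law of $X$, sends $Z_u$ to $Z^1_{ij}$, and reverses $\Delta_{ij}$.

If $\sum_\ell p_\ell\chi(\ell)=0$, then $\chi(L_i)=N^{-1}\sum_j(\chi(L_i)-\chi(L_j))$. So for smooth $g$ with polynomially bounded derivatives,
$$E[\chi(L_i)g(Z_u)]=\frac{\sqrt u}{2N}\sum_j\int_0^1E\big[(\chi(L_i)-\chi(L_j))\,\nabla g(Z_{ij}^\theta)[\Delta_{ij}]\big]\,d\theta. \tag{13}$$

Let $H$ be a translation-invariant function of this kind, with $d\times d$ Hessian blocks $H_{ij}$. Apply (13) to the entries of $X_i$ and $\nabla H$, and symmetrize in $i,j$. Together with Gaussian integration by parts, this gives
$$\frac d{du}EH(Z_u)=\frac1{8N}\sum_{i,j}\int_0^1g_{ij}(\theta)\,d\theta-\frac12\sum_iE\operatorname{tr}H_{ii}(Z_u),$$
where $g_{ij}(\theta)=E\,\nabla^2H(Z_{ij}^\theta)[\Delta_{ij},\Delta_{ij}]$. Exchangeability gives $g_{ij}(0)=g_{ij}(1)$. The trapezoid formula therefore reads
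$$\int_0^1g_{ij}=g_{ij}(0)-\frac12\int_0^1\theta(1-\theta)g_{ij}''(\theta)\,d\theta .$$

Expand $\sum_{i,j}g_{ij}(0)$ using (2) and $\sum_jH_{ij}=0$. With $Y_i=X_iX_i^\top-I$, we obtain $\frac d{du}EH(Z_u)=R_1(H)+R_2(H)+R_3(H)$, where
$$\begin{aligned}
R_1(H)&=\frac14\sum_iE\langle Y_i,H_{ii}(Z_u)\rangle,\\
R_2(H)&=\frac1{4N}\sum_{i,j}E\big[X_i^\top H_{ij}(Z_u)X_j+X_j^\top H_{ij}(Z_u)X_i\big],\\
R_3(H)&=-\frac u{16N}\sum_{i,j}\int_0^1\theta(1-\theta)\,E\,\nabla^4H(Z_{ij}^\theta)[\Delta_{ij}^{\otimes4}]\,d\theta .
\end{aligned}$$
The entries of $Y_i$ are centred functions of $L_i$. The double sum in $R_2$ is a sum of boundedly many second derivatives of $H$ in directions of the form $XQ$.

*Step 3: the cubic term.* For column indices $a,b,e$, let $H=\sum_k\partial_{ka}\partial_{kb}\partial_{ke}F$. This function is translation invariant and odd, so $EH(G)=0$.

Apply (13) to $R_1(H)$, and then (11) to all three terms. The resulting bounds are $C\mathcal M$ times, respectively,
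$$\frac1N\sum_{i,j,k}\rho_{\{i,j,k\}}^6,\qquad\frac1N\sum_k\rho_{\{k\}}^3,\qquad\frac1N\sum_{i,j,k}\rho_{\{i,j,k\}}^7 .$$
Using (12) and integrating from $0$ to $u$,
$$\Big|\sum_kE\,\partial_{ka}\partial_{kb}\partial_{ke}F(Z_u)\Big|\le C\alpha\mathcal M. \tag{14}$$

*Step 4: conclusion.* By (11) and (12), $|R_2(F)|+|R_3(F)|\le C\mathcal M/N$.

Apply (13) to $R_1(F)$ and replace $Z^\theta_{ij}$ by $Z_u$. The error is an integral of fourth derivatives, so it is $O(\mathcal M/N)$ by (11) and (12). It remains to bound, for each $a,b,e$,
$$\frac1N\sum_{i,j}E\big[\chi(L_i,L_j)\,(\partial_{ie}-\partial_{je})\,\partial_{ia}\partial_{ib}F(Z_u)\big],$$
where $\chi(L_i,L_j)=(Y_i-Y_j)_{ab}(X_i-X_j)_e$.

Consider first the part containing $\partial_{je}$. By (2), $\chi$ is affine in $X_j$, with bounded coefficients depending on $L_i$. On summing over $j$, the constant part vanishes by translation invariance, and the linear part gives derivatives in directions $XQ$. By (11), this part is at most $C\mathcal MN^{-1}\sum_i\rho_{\{i\}}^2=C\mathcal M/N$.

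Now consider the part containing $\partial_{ie}$. The label counts are fixed, so $N^{-1}\sum_j\chi(L_i,L_j)$ is a bounded function of $L_i$ alone. Its mean contributes $O(\alpha\mathcal M)$ by (14). Its centred part contributes $O(\mathcal M/N)$ by (13), (11) and (12).

Since $1/N\le\alpha$, integration over $u$ proves the lemma. ∎

## 6. Proof of Theorem 2

Part (a) is Case A of Lemma 7.

For (b), apply Lemma 2 with $V=W(X)$, $V'=W(G)$ and $\tau=1/\alpha$. Lemma 3 gives $|\Phi_{W(G)}(t)|\le C(1+|t|)^{-K}$. Hence the last term in Lemma 2 is $O(\alpha)$, and so is the contribution of $\Phi_{W(G)}$ from $|t|\ge\alpha^{-1/2}$. The contribution of $\Phi_{W(X)}$ from that range is $O(\alpha)$ by (10). By Case B of Lemma 7, the range $|t|\le\alpha^{-1/2}$ contributes at most
$$C\alpha\int(1+|t|)^{6-K}dt\le C\alpha .$$

For (c), take equal sample sizes and an integer $1\le h\le N/(64r)$. Let $\psi(j/N)=1$ if $j$ is at circular distance between $1$ and $h$ from $0$, and $\psi(j/N)=0$ otherwise. Then
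$$h/N\le\sigma^2\le2h/N,\qquad\alpha\asymp(Nh)^{-1/2},\qquad|\sigma\lambda_k|\le4h/N .$$
So $\lambda_k^2\le16h/N$, and (4) holds with $\kappa=\frac12$.

By (5), $\operatorname{tr}W(X)=(T-ET)/\sigma$. This variable lies on a lattice of spacing $2c/(N\sigma)\asymp\alpha$, and it has bounded variance by Lemma 1. It therefore has an atom of mass at least $\alpha/C$. Since $\operatorname{tr}W(G)$ has no atoms, the two laws differ by at least $\alpha/(2C)$ on an upper set. As $h$ varies, $\alpha$ covers every scale from $1/N$ to $N^{-1/2}$.

Finally, take $c=2$, $n_1=n_2$ and $\psi(j/N)=(-1)^j$. Then $\alpha\asymp1/N$. But $T$ is a function of the hypergeometric number of even ranks in the first sample, so it has an atom of mass at least $N^{-1/2}/C$. Thus (4) cannot be omitted. ∎

## 7. Proofs of the Corollary and Theorem 1

For $\mu\in\ell^2(\mathbb Z\setminus\{0\})$, put $W_\mu=\sum_k\mu_k(g_kg_k^\top-I)$, with independent $g_k\sim\mathcal N_d(0,I)$. We may take $\zeta_{k\ell}=\sqrt{p_\ell}\,v_\ell\cdot g_k$.

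Apart from the zero eigenvalue on constants, the circulant matrix $\sigma A$ has eigenvalues
$$\beta_k^N=\frac1N\sum_{j=0}^{N-1}\psi(j/N)\cos\frac{2\pi jk}N-\frac{\psi(0)-\bar\psi}N,\qquad-\frac N2<k\le\frac N2,\quad k\ne0. \tag{15}$$
Set $\beta^N_k=0$ for other $k$. Since $\operatorname{tr}A=0$, the matrix $\sigma W(G)$ has the law of $W_{\beta^N}$.

**Proof of the Corollary.** Riemann sums and Parseval's identity give $\beta_k^N\to\beta_k$ and $\|\beta^N\|_2^2=\sigma^2\to\|\beta\|_2^2$. Hence $\beta^N\to\beta$ in $\ell^2$, and $W_{\beta^N}\to W_\beta$ in $L^2$.

If $\beta\ne0$, then $\alpha=O(1/N)$, and the result follows from Theorem 2(a) and (5). If $\beta=0$, then $\sigma\to0$, and it follows from Lemma 1. ∎

**Proof of Theorem 1.** We may assume that $N$ is large. We have $\sigma\asymp1$ and $\alpha=O(1/N)$. Condition (4) holds with a fixed $\kappa$, because infinitely many $\beta_k$ are nonzero.

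The first term in (15) equals $\sum_{j\equiv k\ (\mathrm{mod}\ N)}\beta_j$. The decay assumption therefore gives
$$\|\beta^N-\beta\|_\infty\le C/N,\qquad\|\beta^N\|_1\le C. \tag{16}$$
We claim that, for $|a|\le1$ and $\mathcal U,R$ as in Theorem 2(b),
$$\big|P(\sigma W(X)+aI\in\mathcal U)-P(W_\beta\in\mathcal U)\big|\le\frac{C(N^{-1}+|a|)}{1+R^2}. \tag{17}$$

By Theorem 2(b), we may replace $\sigma W(X)$ by $W_{\beta^N}$. Put $\mu(u)=\beta+u(\beta^N-\beta)$ for $0\le u\le1$. The characteristic function of $W_{\mu(u)}+uaI$ is $e^{\mathcal G_u(t)}$, where
$$\mathcal G_u(t)=iua\operatorname{tr}t+\sum_k\Gamma(\mu_k(u)t),\qquad\Gamma(t)=-\tfrac12\operatorname{tr}\log(I-2it)-i\operatorname{tr}t .$$
We have $\nabla\Gamma(0)=0$. Every derivative of $\Gamma$ of positive order is bounded, because $\|(I-2it)^{-1}\|_{\rm op}\le1$.

By (16), each $t$-derivative of $\mathcal G_u$ of positive order is therefore bounded. Also, $\partial_u\mathcal G_u$ and each of its $t$-derivatives are bounded by
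$$C(1+|t|)^2\Big(|a|+\sum_k|\beta_k^N-\beta_k|\,|\mu_k(u)|\Big)\le C(1+|t|)^2(|a|+N^{-1}).$$
Finally,
$$|e^{\mathcal G_u(t)}|\le\prod_k\big(1+4\mu_k(u)^2\|t\|_{\rm op}^2\big)^{-1/4}\le C(1+|t|)^{-K},$$
since at least $2K$ of the $|\mu_k(u)|$ are bounded below.

The weighted transform $\Phi$ is obtained from the characteristic function by applying $(1-\Delta_t)^{D+1}$, where $\Delta_t$ is the Laplacian. Integrating in $u$ gives
$$|\Phi_{W_{\beta^N}+aI}(t)-\Phi_{W_\beta}(t)|\le C(|a|+N^{-1})(1+|t|)^{2-K}.$$
Lemma 2 with $\tau\to\infty$ proves (17).

Next, $N\theta_N=\psi(0)+(N-1)\bar\psi$, and $N\theta_N=O(N^{-\delta})$. Since $ES_\ell^\infty=(1-p_\ell)\psi(0)$, formula (5) gives
$$ES_\ell-ES_\ell^\infty=n_\ell\theta_N+(1-p_\ell)\frac{\psi(0)-N\theta_N}{N-1}. \tag{18}$$
Also $S^\infty=ES^\infty+\mathcal L(W_\beta)$ and $\mathcal L(I)_\ell=1-p_\ell\ge p_*$.

It follows that $\tilde S-ES^\infty$ lies coordinatewise between $\mathcal L(\sigma W(X)-aI)$ and $\mathcal L(\sigma W(X)+aI)$, with $a=C/N$. The same holds for $S-ES^\infty$ with $a=C(N^{-1}+N|\theta_N|)$. Apply (17) to the upper sets $\{x:m(ES^\infty+\mathcal Lx)>y\}$. This proves (a).

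For (b), let $T'$ be $\tilde T$ or $T$, and put $\epsilon=ET'-ET^\infty$. Since $\psi(0)>0$ and $\theta_N\ge0$, formula (18) gives $\epsilon\asymp1/N$ or $\epsilon\asymp1/N+N\theta_N$ respectively.

We have $T'-ET^\infty=\operatorname{tr}(\sigma W(X)+(\epsilon/d)I)$. By (17), the distribution functions of $T'$ and $T^\infty$ differ at $x$ by at most $C\epsilon/(1+x^2)$. Writing $\varrho=d_K(T',T^\infty)$, we get
$$\epsilon\le\int_{\mathbb R}\min\Big(\varrho,\frac{C\epsilon}{1+x^2}\Big)dx\le C\sqrt{\epsilon\varrho}.$$
Hence $\varrho\ge\epsilon/C$. ∎

## 8. Proof of Theorem 3

Put $U_{k\ell}=n_\ell^{-1/2}\sum_{i:L_i=\ell}\phi_k(i/N)$. Then
$$\tilde S_\ell=\sum_{k\notin N\mathbb Z}\beta_kU_{k\ell}^2 .$$

Let $f_*=\min_\ell f_{\ell,N}$, so that $\epsilon=1-\int f_*=O(N^{-1/2})$. Independently mark each observation $x$ of sample $\ell$ as *exceptional*, with probability $1-f_*(x)/f_{\ell,N}(x)$. The number $M$ of exceptional observations is binomial$(N,\epsilon)$, so $EM^2\le CN$. Given the marks, the other observations, called *regular*, are i.i.d. with density proportional to $f_*$.

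Let $\mathcal F$ be generated by the marks, the exceptional observations, and the pooled order statistics of the regular observations. Given $\mathcal F$, the regular labels are uniformly arranged on the regular ranks.

Let $p'_\ell$ be the proportion of regular observations that belong to sample $\ell$ (zero if there are none). Let $V_{k\ell}$ be the sum of $\phi_k(\text{rank}/N)$ over the exceptional observations of sample $\ell$. For $k\notin N\mathbb Z$ we have $\sum_i\phi_k(i/N)=0$, so
$$\sqrt{n_\ell}\,E[U_{k\ell}\mid\mathcal F]=V_{k\ell}-p'_\ell\sum_jV_{kj}. \tag{19}$$
The right side has modulus at most $2\sqrt2M$. The variance formula for sampling without replacement gives $\operatorname{Var}(U_{k\ell}\mid\mathcal F)\le2$. Therefore
$$\sup_N\ \sup_{k\notin N\mathbb Z}EU_{k\ell}^2<\infty. \tag{20}$$

Now fix $k$. By the Dvoretzky–Kiefer–Wolfowitz inequality, the pooled empirical distribution function converges uniformly to $F$ in probability. Since $M=O_P(\sqrt N)$, replacing rank$/N$ by $F(\text{observation})$ changes $V_{k\ell}$ by $o_P(\sqrt N)$. The modified sum has independent terms and variance at most $2N\epsilon=o(N)$. Thus
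$$N^{-1/2}V_{k\ell}=p_\ell\sqrt N\int\phi_k(F)(f_{\ell,N}-f_*)+o_P(1)=O_P(1).$$
Insert this in (19) and use $p'_\ell-p_\ell\to0$ in probability. The terms containing $f_*$ cancel, and $E[U_{k\ell}\mid\mathcal F]\to\eta_{k\ell}$ in probability.

For finitely many $k$, the scores $\phi_k(i/N)$ are bounded. They are asymptotically centred and orthonormal on the regular ranks, because $M/N\to0$ in probability. So the conditional covariances of the $U_{k\ell}$ converge in probability to those of the $\zeta_{k\ell}$.

Hoeffding's combinatorial central limit theorem [H] gives asymptotic normality of a centred permutation sum whose entries are $O(N^{-1/2})$ and whose variance has a positive limit. Apply it conditionally on $\mathcal F$ to linear combinations of the $U_{k\ell}$, using Chebyshev's inequality when the limiting variance is zero. By the Cramér–Wold device, every finite family of the $U_{k\ell}$ converges jointly to the corresponding $\zeta_{k\ell}+\eta_{k\ell}$.

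By (20), the terms of $\tilde S_\ell$ with $|k|>k_0$ have total $L^1$ norm at most $C\sum_{k>k_0}|b_k|$, uniformly in $N$. The same bound holds for the limit, because the $\eta_{k\ell}$ are bounded. Letting $k_0\to\infty$ proves the result for $\tilde S$. The result for $S$ follows from $S_\ell-\tilde S_\ell=n_\ell\theta_N$. ∎
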